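\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TeV}{\ \mathrm{TeV}}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\Large\bf SPONTANEOUS CP VIOLATION WITH MANY\\[1mm]
BIDOUBLETS AND THE $B^0$ SYSTEM\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfil
\noindent{\bf Abstract}\par
We study tree level Higgs exchange in meson mixing for left-right symmetric
models with spontaneously broken P and CP, allowing any number of bidoublets
and any scalar potential. All neutral scalars are shown to contribute with the
same phase. Their sum cannot be smaller than the one-bidoublet amplitude with
the Higgs mass replaced by $\Lambda$, the root mean square mass of the $SU(2)_R$
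partner of the standard Higgs doublet. This inequality is optimal. The $B^0_s$
data give $\Lambda\gtrsim25$ TeV, so additional bidoublets do not relax the
flavour changing Higgs bound. When $SU(2)_R$ is broken by triplets, the
right-handed gauge boson must be heavier than about $3.7$ TeV, and heavier than
about $25$ TeV, for all $\tan\beta$, in the supersymmetric case. We also prove
that Higgs exchange cannot conserve CP in the $K^0$, $B^0_d$ and $B^0_s$ systems
at once, and obtain a lower bound on the new indirect CP violation.
\par\vskip0.5cm
\setcounter{page}{0}
\clearpage

\section{Introduction}

Models based on $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ \cite{lr} allow both P
and CP to be symmetries of the Lagrangian which only the vacuum violates. They
also contain neutral Higgs bosons with flavour changing couplings
\cite{fcnh,eg}. Barenboim, Bernab\'eu and Raidal \cite{bbr} examined the
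consequences for $B^0$ mesons in the model with one bidoublet. They obtained the
limit $M_H\gtrsim12$ TeV on the mass of these bosons, and found that the new
amplitude may strongly enhance $\Delta B=2$ CP violation.

That model has since been ruled out. Its Cabibbo-Kobayashi-Maskawa (CKM) phase
is too small \cite{bfm}, and its CP invariant potential leaves the flavour
changing scalars light \cite{bgnr}. With explicit phases the one-bidoublet model
survives, with limits on $M_H$ of $20$--$25$ TeV \cite{zajm,mnns,bmn}, or
$50$--$100$ TeV if the quark mass matrices are Hermitian \cite{pospelov}. All
these limits use the fact that one bidoublet has no free quark couplings.

The natural way to keep CP violation spontaneous is to add bidoublets. There are
then new Yukawa matrices and many scalars, whose contributions might be small or
might cancel. On these grounds Wu and Zhou \cite{wz} proposed a two-bidoublet
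model in which flavour changing Higgs exchange is suppressed and the
right-handed gauge boson mass $M_2$ is as low as 600 GeV. Supersymmetric models
usually contain two bidoublets as well. There Pospelov \cite{pospelov} obtained
$M_2>50$ TeV for $\tan\beta\sim1$, but found a window with $M_2$ of a few TeV at
$\tan\beta\sim20$--$30$. To our knowledge, no limit valid for an arbitrary number
of bidoublets has been given.

Here we derive such a limit. It rests on two facts. In a general multi-Higgs
model the scalar and pseudoscalar couplings can cancel in meson mixing \cite{ns},
but we show that symmetric Yukawa matrices turn the amplitude into a sum of
squares. In addition, $SU(2)_R$ fixes one linear combination of the flavour
changing couplings. We combine the two by testing the scalar mass matrix along a
direction determined by the vacuum, a device borrowed from the sum rules for the
lightest Higgs mass \cite{lw}. For one bidoublet we recover the known result with
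updated inputs. What is new is that no enlargement of the bidoublet sector can
weaken it.

The paper is arranged as follows. Section 2 defines the models and relates the
scale $\Lambda$ to $M_2$. Section 3 collects what we need about
$B^0-\overline{B}{}^0$ mixing. In Section 4 we prove the inequality for the Higgs
amplitude, evaluate it, and apply it to CP violation. Section 5 contains the
conclusions.

\section{Spontaneous CP violation with several bidoublets}

We take three generations of quarks $\Psi_{L,R}=(u,d)_{L,R}$, $n$ bidoublets
$\Phi_p$, the triplets $\Delta_{L,R}$ and any number of singlets. The scalar
potential $V$ is renormalizable and otherwise arbitrary. The vacuum is an
electrically neutral local minimum. The quark Yukawa interaction is
\beq
{\cal L}_Y=-\sum_{p=1}^n\overline\Psi_L
\left(f_p\Phi_p+\tilde f_p\tilde\Phi_p\right)\Psi_R+\mbox{h.c.},
\qquad \tilde\Phi_p=\tau_2\Phi_p^*\tau_2 .
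\eeq
As in Refs.~\cite{bbr,wz}, parity acts as $\Psi_L\leftrightarrow\Psi_R$,
$\Phi_p\leftrightarrow\Phi_p^\dagger$, and CP as $\Phi_p\to\Phi_p^*$. The Yukawa
matrices are then Hermitian and real. We shall only use
\beq
f_p^T=f_p,\qquad \tilde f_p^T=\tilde f_p .
\label{sym}
\eeq
Hence it does not matter how, or at which scale, the vacuum acquires its phases.
Our results also hold when the left-right symmetry is charge conjugation,
$\Phi_p\leftrightarrow\Phi_p^T$, and the Yukawa matrices are complex
\cite{mnns}.

Each bidoublet consists of two $SU(2)_L$ doublets,
$\Phi_p=(\tilde\eta_{1p},\eta_{2p})$, where $\tilde\eta=i\tau_2\eta^*$. It is
convenient to introduce
\beq
H_{2p-1}=\frac{\eta_{1p}+\eta_{2p}}{\sqrt2},\qquad
H_{2p}=i\,\frac{\eta_{1p}-\eta_{2p}}{\sqrt2},\qquad
\Sigma_I=(\tilde H_I,H_I),
\eeq
with $I=1,\dots,2n$. Then $\tilde\Sigma_I=\Sigma_I$ and
$\Phi_p=(\Sigma_{2p-1}+i\Sigma_{2p})/\sqrt2$, so that
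\beq
{\cal L}_Y=-\sum_I\overline\Psi_LY_I\left(\tilde H_Iu_R+H_Id_R\right)
+\mbox{h.c.}
\eeq
The matrices $Y_{2p-1}=(f_p+\tilde f_p)/\sqrt2$ and
$Y_{2p}=i(f_p-\tilde f_p)/\sqrt2$ are symmetric. With $\langle H_I^0\rangle=v_I$
and $v^2=\sum_I|v_I|^2=1/(2\sqrt2G_F)$, the quark mass matrices are
\beq
M^u=\sum_IY_Iv_I^*,\qquad M^d=\sum_IY_Iv_I .
\label{masses}
\eeq
Being symmetric, they can be written as $M^u=U\hat m_uU^T$ and
$M^d=D\hat m_dD^T$, with $U,D$ unitary and $\hat m_{u,d}$ diagonal and positive.
The CKM matrices are $V_L=U^\dagger D$ and $V_R=V_L^*$. We keep this phase
convention throughout and denote the elements of $V_L$ by $V_{ij}$.

In the down quark mass basis $Y_I$ becomes $D^\dagger Y_ID^*$, which is again
symmetric. From now on $Y_I$ stands for this matrix. The first relation in
\Eq{masses} then reads
\beq
\sum_IY_Iv_I^*=Z,\qquad Z_{jl}=\sum_{i=u,c,t}m_iV_{ij}^*V_{il}^* .
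\label{Z}
\eeq
Thus the direction $v_I^*$ in the space of doublets has flavour changing couplings
to the down quarks which do not depend on $n$. It is the image of the vacuum
direction $v_I$ under the $SU(2)_L\times SU(2)_R$ rotation
$\Sigma_I\to\tau_1\Sigma_I\tau_1$. We call it the partner of the standard Higgs
doublet.

The partner is in general not a mass eigenstate. Let $\phi_k$ be the real neutral
mass eigenstates, including their triplet and singlet components, with masses
$m_k$ and couplings
\beq
{\cal L}=-\sum_k\phi_k\,\overline d_L\,y^k\,d_R+\mbox{h.c.}
\eeq
Each $y^k$ is a linear combination of the $Y_I$ and is therefore symmetric.
Consider the displacement
\beq
H_I^0=v_I+\frac{x}{\sqrt2}\,e^{i\vartheta}\,\frac{v_I^*}{v},
\eeq
with all other fields held fixed. The variable $x$ is canonically normalized, so
the displacement is $\phi_k=x\,u_k(\vartheta)$ with $u_k$ real and
$\sum_ku_k^2=1$. Expressing the Yukawa coupling of $x$ and the curvature of the
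potential in terms of the $\phi_k$ gives two sum rules,
\beq
\sum_ku_k(\vartheta)\,y^k=\frac{e^{i\vartheta}Z}{\sqrt2\,v},\qquad
\sum_ku_k^2(\vartheta)\,m_k^2=\left.\frac{d^2V}{dx^2}\right|_{x=0}
\equiv\Lambda^2(\vartheta).
\label{sumrules}
\eeq
We define $\Lambda^2=\max_\vartheta\Lambda^2(\vartheta)$. It is a weighted mean of
the squared masses, so at least one neutral scalar has $m_k\geq\Lambda$.

Individual scalar masses can be made arbitrarily large by gauge invariant mass
terms. We now show that $\Lambda$ cannot. The $SU(2)_L$ invariant bilinears in the
bidoublets are $\Tr(\Sigma_I^\dagger\Sigma_J)$, which is real and symmetric in
$I,J$, and the $SU(2)_R$ triplet $\Tr(\Sigma_I^\dagger\Sigma_J\tau^a)$, which is
antisymmetric. The only coupling of the latter to $\Delta_R$ is
\beq
V\supset\frac i4\sum_{I,J,a}\Omega_{IJ}\,
\Tr(\Sigma_I^\dagger\Sigma_J\tau^a)\,{\cal J}^a,\qquad
{\cal J}^a=\Tr\left(\Delta_R^\dagger\left[\frac{\tau^a}{2},\Delta_R\right]\right),
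\label{omega}
\eeq
with $\Omega$ real and antisymmetric. For $\langle\delta_R^0\rangle=v_R\gg v$ we
have $\langle{\cal J}^3\rangle=-v_R^2$ and $M_2=gv_R$. Since
$\Tr(\Sigma_I^\dagger\Sigma_J\tau^3)=H_J^\dagger H_I-H_I^\dagger H_J$, the doublet
mass term is $\sum H_I^\dagger{\cal M}^2_{IJ}H_J$ with
\beq
{\cal M}^2=\mu^2+\frac i2\,v_R^2\,\Omega .
\eeq
The real symmetric matrix $\mu^2$ collects all the terms built from
$\Tr(\Sigma_I^\dagger\Sigma_J)$.

Let $\xi_I=v_I/v$. The remaining terms of the potential contribute to the
curvature at order $\lambda v^2$, where $\lambda$ is a quartic coupling. To this
accuracy the minimum condition is ${\cal M}^2\xi=0$, and
$\Lambda^2(\vartheta)=\xi^T{\cal M}^2\xi^*$ for every $\vartheta$. Subtracting
$\xi^T({\cal M}^2)^*\xi^*=0$ removes $\mu^2$ and leaves
\beq
\Lambda^2=v_R^2\;\xi^T(i\Omega)\,\xi^*\leq\omega\,v_R^2
=\frac{\omega}{g^2}\,M_2^2 ,
\label{ward}
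\eeq
where $\omega$ is the largest eigenvalue of the Hermitian matrix $i\Omega$. At the
scales of interest the neglected terms are below one per cent.

Perturbative unitarity limits $\omega$, much as it limits the Higgs mass in the
minimal model \cite{oe}. A real rotation of the $\Sigma_I$ brings $\Omega$ to
$2\times2$ blocks. The largest block defines a bidoublet $(\tilde\eta_1,\eta_2)$
for which the $a=3$ term of \Eq{omega} is
\beq
\frac\omega2\left(\eta_1^\dagger\eta_1-\eta_2^\dagger\eta_2\right)
\left(|\delta_R^{++}|^2-|\delta_R^0|^2\right).
\eeq
Take the normalized two-particle states
\beq
\frac12\left(\eta_1^+\eta_1^-+\eta_1^0\bar\eta_1^0
-\eta_2^+\eta_2^--\eta_2^0\bar\eta_2^0\right),\qquad
\frac1{\sqrt2}\left(\delta_R^{++}\delta_R^{--}-\delta_R^0\bar\delta_R^0\right).
\eeq
No other quartic term connects them. The eight elementary amplitudes, each of size
$\omega/2$, add up to $\sqrt2\,\omega$. The $s$-wave condition
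$\sqrt2\,\omega/16\pi\leq1/2$ gives $\omega\leq4\sqrt2\,\pi$. With $g=0.63$ we
obtain, for any $n$,
\beq
\Lambda\leq6.7\,M_2 .
\label{unit}
\eeq

In supersymmetric models $\omega$ is known. Suppose that, apart from the Yukawa
couplings, the bidoublets enter the superpotential and the soft terms only through
$SU(2)_R$ singlet bilinears. This is the case for renormalizable models with
$B-L=\pm2$ triplets and singlets, such as that of Ref.~\cite{bm}. The $F$-terms
and the soft terms then contribute only to $\mu^2$. The $SU(2)_R$ $D$-term has the
form (\ref{omega}) with all eigenvalues of $i\Omega$ equal to $\pm g^2$, and with
$\langle{\cal J}^3\rangle=\sum_\chi T_3|\langle\chi\rangle|^2$ summed over the
fields $\chi$ that break $SU(2)_R$. The same fields give
$M_2^2=g^2\sum_\chi[T(T+1)-T_3^2]\,|\langle\chi\rangle|^2$. As
$T(T+1)-T_3^2\geq|T_3|$, \Eq{ward} becomes
\beq
\Lambda^2\leq g^2\,|\langle{\cal J}^3\rangle|\leq M_2^2 .
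\label{susy}
\eeq
A right-handed sneutrino may be included among the $\chi$ if its $F$-terms, which
are suppressed by lepton Yukawa couplings, are neglected as in
Ref.~\cite{pospelov}. That the $D$-term controls a flavour changing Higgs mass has
been noticed in particular models \cite{pospelov,hpp}. Equation~(\ref{susy}) holds
for all $n$, all soft masses and all $\tan\beta$.

\section{The $B^0$--$\overline{B}{}^0$ system}

For the meson $B^0_l$, $l=d,s$, the Standard Model (SM) box diagram gives
\beq
M_{12}^{LL}=\frac{G_F^2M_1^2}{12\pi^2}\,\eta_B\hat B\,f_B^2m_B\,S_0(x_t)\,
(V_{tl}V_{tb}^*)^2 ,
\eeq
where $M_1$ is the $W$ mass, $\eta_B=0.55$ and $S_0(x_t)=2.31$. We measure the
Higgs contribution in units of this amplitude,
\beq
\delta_l=\frac{M_{12}^H}{M_{12}^{LL}}=h_l\,e^{i\sigma_l}.
\eeq
A fit to the CKM parameters and to new contributions of arbitrary phase
\cite{charles} finds, at 95\% confidence level,
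\beq
h_d<0.26,\qquad h_s<0.12 .
\label{data}
\eeq

The exchange of a neutral scalar generates the operators
\beq
O_2=(\overline bP_Ll)^2,\qquad \tilde O_2=(\overline bP_Rl)^2,\qquad
O_4=(\overline bP_Ll)(\overline bP_Rl).
\eeq
With $R=m_B^2/(m_b+m_l)^2\simeq1.59$, their matrix elements at the scale $m_b$ are
\beq
\langle O_2\rangle=\langle\tilde O_2\rangle=-\frac5{12}\,R\,B_2f_B^2m_B^2,\qquad
\langle O_4\rangle=\frac12\left(R+\frac16\right)B_4f_B^2m_B^2 .
\label{me}
\eeq
Lattice QCD gives $\hat B=1.23\ (1.22)$, $B_2=0.82\ (0.77)$ and
$B_4=1.03\ (1.08)$ for $B^0_s$ ($B^0_d$), with errors of about 5\% \cite{hpqcd}.
The ratio
\beq
r=-\frac{\langle O_2\rangle}{\langle O_4\rangle}
\eeq
is therefore $0.60$ for $B^0_s$ and $0.54$ for $B^0_d$. For kaons it is about
$0.5$ \cite{flag}. The property we need is $|r|<1$, which holds by a wide margin.

The imaginary part of $\delta_l$ has two observable effects. It shifts the mixing
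phase by $\arg(1+\delta_l)\simeq\im\delta_l$. It also changes the measure of
indirect CP violation,
\beq
2\,\re\overline\epsilon\simeq\frac12\,
\im\left(\frac{\Gamma_{12}}{M_{12}^{LL}}\,\frac1{1+\delta_l}\right).
\label{eps}
\eeq
With the SM value of $\Gamma_{12}$, the ratio $\Gamma_{12}/M_{12}^{LL}$ is almost
real and close to $-5\cdot10^{-3}$ in both systems \cite{abl}. To first order,
$\im\delta_l$ thus adds $2.5\cdot10^{-3}\,\im\delta_l$ to
$2\,\re\overline\epsilon$.

\section{Higgs contributions to the $B$ system}

Let us now sum over the neutral scalars. The Goldstone bosons drop out, because
their couplings are proportional to $M^d$. The other scalars are assumed to be
heavy compared with $m_B$. Writing $y_k\equiv y^k_{bl}=y^k_{lb}$, we have
\beq
{\cal H}_{\rm eff}=-\sum_k\frac1{2m_k^2}
\left[\,\overline b\,(y_kP_R+y_k^*P_L)\,l\,\right]^2 .
\eeq
The matrix element of the squared bracket is
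$2\langle O_4\rangle(|y_k|^2-r\,\re y_k^2)$. Consequently
\beq
M_{12}^H=-\frac{\langle O_4\rangle}{2m_B}\,{\cal S},\qquad
{\cal S}=\sum_k\frac{(1-r)(\re y_k)^2+(1+r)(\im y_k)^2}{m_k^2}.
\label{pos}
\eeq
Every term of ${\cal S}$ is non-negative. Different scalars cannot cancel each
other, and no scalar can cancel its own contribution, whatever the masses and
the CP violating mixings may be.

To bound ${\cal S}$, choose $\vartheta$ in \Eq{sumrules} so that
$e^{i\vartheta}Z_{bl}=|Z_{bl}|$. The real part of the first sum rule at
$\vartheta$, and its imaginary part at $\vartheta+\pi/2$, are
\beq
\sum_ku_k(\vartheta)\,\re y_k=\sum_ku_k(\vartheta+\pi/2)\,\im y_k
=\frac{|Z_{bl}|}{\sqrt2\,v}.
\eeq
We apply the Cauchy-Schwarz inequality to the vectors $u_km_k$ and $\re y_k/m_k$,
and likewise to the imaginary parts. With the second sum rule this gives
\beq
\sum_k\frac{(\re y_k)^2}{m_k^2}\geq\frac{|Z_{bl}|^2}{2v^2\Lambda^2},\qquad
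\sum_k\frac{(\im y_k)^2}{m_k^2}\geq\frac{|Z_{bl}|^2}{2v^2\Lambda^2}.
\label{cs}
\eeq
When these are added with the weights $1-r$ and $1+r$, the hadronic ratio
disappears:
\beq
{\cal S}\geq\frac{|Z_{bl}|^2}{v^2\Lambda^2}.
\label{main}
\eeq
Equations (\ref{pos}) and (\ref{main}) are our main result. They involve no
expansion in the scalar masses or mixing angles, and they apply equally to kaons.

The inequality cannot be improved. Take one bidoublet with vacuum expectation
values $k_1$ and $k_2e^{i\alpha}$, let
$\kappa=|k_1^2-k_2^2|/(k_1^2+k_2^2)$, and let the second doublet have a mass
$M_H\gg v$. The component of $\xi^*$ orthogonal to $\xi$ has length $\kappa$.
Hence $\Lambda=\kappa M_H$, the heavy doublet has the off-diagonal couplings
$Z/(\kappa v)$, and \Eq{main} is an equality. It remains one for any $n$ if the
other bidoublets are decoupled from the quarks and from the first.

QCD corrections do not spoil the argument. At leading logarithmic order, the
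coefficient of $O_4$ is obtained for every scalar by evaluating the Yukawa
couplings at the scale $m_b$ \cite{eg}. The operator $O_2$ is enhanced less
\cite{bmu}, which replaces $r$ in \Eq{pos} by
$r_k\simeq r\,[\alpha_s(m_k)/\alpha_s(m_b)]^{0.4}$. Positivity is unaffected. If
all the $r_k$ lie in an interval of length $\Delta r$, \Eq{cs} gives \Eq{main}
with an extra factor $1-\Delta r/2$, which is never below $0.7$. The actual loss is
much smaller. Doublets far above the weak scale provide degenerate pairs with
couplings $y$ and $iy$, for which $r_k$ cancels, so only the lighter states count
in $\Delta r$. Between 100 GeV and 3 TeV one has $\Delta r<0.1$. We neglect this
effect of less than 5\%.

We can now turn to numbers. Whatever the phases in \Eq{Z}, the triangle inequality
and $m_c/m_t=3.7\cdot10^{-3}$ give $|Z_{bl}|\geq0.995\,m_t|V_{tb}V_{tl}|$. The CKM
factors then cancel in $h_l$, and
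\beq
h_l\geq\frac{\Lambda_B^2}{\Lambda^2},\qquad
\Lambda_B^2=0.99\;\frac{6\sqrt2\,\pi^2\,m_t^2(m_b)\,(R+1/6)\,B_4}
{G_FM_1^2\,\eta_B\hat B\,S_0(x_t)} .
\label{hl}
\eeq
For $m_t(m_b)=249$ GeV we find $\Lambda_B=8.9$ TeV in the $B^0_s$ system, with an
uncertainty of roughly 5\%.\footnote{The Higgs amplitude of Ref.~\cite{bbr} has a
coefficient twice as large, which accounts for the 12 TeV found there. We use the
smaller coefficient that follows from \Eq{me}.} The $B^0_d$ value is 2\% higher,
and we use $8.9$ TeV for both. Comparison with \Eq{data} yields
\beq
\Lambda\gtrsim25\TeV
\label{bound}
\eeq
for any number of bidoublets. Even the extreme factor $0.7$ would leave 21 TeV.
From Eqs.~(\ref{ward}), (\ref{unit}) and (\ref{susy}) it follows that
\beq
M_2\gtrsim\frac{16\TeV}{\sqrt\omega}\gtrsim3.7\TeV,\qquad
M_2\gtrsim25\TeV\quad\mbox{(supersymmetry)}.
\label{m2}
\eeq

These limits concern the tree amplitude. In the minimal model the
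$W_1W_2$ box adds to it constructively \cite{bbr}. Like the one-bidoublet limits,
ours assume that it is not cancelled by unrelated loops, for instance of charged
scalars or squarks. Models with extra quarks or with higher dimensional Yukawa
operators \cite{gm} are not covered, since \Eq{masses} fails in them.

The two-bidoublet model of Ref.~\cite{wz} satisfies all our hypotheses on the
fields and couplings. The flavour changing couplings of its lightest scalars can
indeed be small, but \Eq{sumrules} then assigns $Z$ to the other scalars. For
$M_2=600$ GeV, \Eq{unit} requires $\Lambda\lesssim4$ TeV. The tree amplitude in
$B^0_s$ mixing is then more than four times the SM one, for any choice of the
Yukawa matrices.

It is worth asking how far the condition (\ref{sym}) can be relaxed. The proof
used only $y^k_{bl}=y^k_{lb}$ for the pair of flavours considered. It therefore
goes through whenever this can be arranged by rephasing the $b$ quark. An important
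example is the supersymmetric model with two bidoublets, Hermitian Yukawa matrices
and real vacuum expectation values. It has only two Yukawa matrices, so each $y^k$
is a combination of $M^u$ and $M^d$. Its off-diagonal part is then a multiple of
that of $Z$, which is now Hermitian. One rephasing makes $Z_{bl}$ real and all the
$y^k$ symmetric in $b,l$. Hence $M_2\gtrsim25$ TeV holds here too. The stronger
limit of $50$--$100$ TeV that Ref.~\cite{pospelov} derives from $\epsilon_K$ for
Hermitian mass matrices also applies to $\Lambda$, and so to $M_2$, at every
$\tan\beta$.

This closes the large $\tan\beta$ window of Ref.~\cite{pospelov}. In that work the
doublet sharing a bidoublet with $H_u$ was given a diagonal mass term
$m^2\tan\beta$, where $m^2$ is the soft mixing parameter. By $SU(2)_R$ invariance,
however, this entry can differ from that of $H_u$, which is $m^2\cot\beta$, only by
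the $D$-term.

Some condition of this kind is necessary. For heavy doublets and general Yukawa
matrices, the amplitude is proportional to
\beq
\sum_{I,J}(Y_I)_{bl}\,G_{IJ}\,(Y_J)_{lb}^* ,
\eeq
where $G$ is the inverse of ${\cal M}^2$ on the space orthogonal to $\xi$. If the
vectors $(Y_I)_{bl}$ and $(Y_I)_{lb}$ are not proportional, there is a positive
$G$ for which they are orthogonal, and the amplitude vanishes. Parity alone allows
this already for $n=2$. Start from the one-bidoublet model with Hermitian $Z$. Add
an unmixed bidoublet without vacuum expectation value, with $\tilde f_2=0$ and a
Hermitian $f_2$, and let its doublet $\eta_{22}$ have mass $M'$. The choice
\beq
(f_2)_{jl}=i\,\frac{M'}{M_H}\,\frac{Z_{jl}}{\kappa v}\qquad(j<l)
\eeq
in the down quark mass basis gives $(f_2)_{jl}(f_2)_{lj}^*/M'^2=
-Z_{jl}Z_{lj}^*/(\kappa vM_H)^2$. This cancels the Higgs amplitudes of $K^0$,
$B^0_d$ and $B^0_s$ together. It is the CP invariance of the Yukawa couplings that
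forbids such a cancellation in the models of Section 2.

We return to these models to discuss CP violation. According to \Eq{pos}, the
Higgs amplitudes of all three mesons are real and negative in the convention
$V_R=V_L^*$. Their observable phases are therefore those of the minimal model,
\beq
e^{i\sigma_l}=-\frac{V_{tl}^*V_{tb}}{V_{tl}V_{tb}^*},\qquad
e^{i\sigma_K}=-\frac{V_{ud}^*V_{us}}{V_{ud}V_{us}^*},
\eeq
where $\sigma_K$ is measured relative to the square of the tree level kaon decay
amplitude. With several bidoublets each of these phases is unknown. One
combination, however, is a rephasing invariant of $V_L$:
\beq
e^{i(\sigma_d-\sigma_s-\sigma_K)}=-e^{2i\Theta},\qquad
\Theta=\arg\left(-V_{td}^*V_{ts}V_{ud}V_{us}^*\right).
\label{phases}
\eeq
This correlation has been used in the minimal model with charge conjugation
\cite{mnns,bmn}. We see that it survives for any $n$. Tree level determinations of
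the CKM matrix \cite{pdg} give $\Theta\simeq25^\circ$, and we take
$\sin2\Theta\geq0.7$. The modulus of the sine of a sum is at most the sum of the
moduli of the sines, so
\beq
|\sin\sigma_d|+|\sin\sigma_s|+|\sin\sigma_K|\geq\sin2\Theta .
\label{tri}
\eeq

Each term is bounded by an observable. For $B$ mesons, \Eq{hl} gives
$|\sin\sigma_l|\leq|\im\delta_l|\,\Lambda^2/\Lambda_B^2$. For kaons, the Higgs part
of $\epsilon_K$ is
$|\epsilon_K^H|=|M_{12}^H\sin\sigma_K|/(\sqrt2\,\Delta M_K)$. Using
$\langle O_4\rangle=\frac12B_4^Kf_K^2m_K^4/(m_s+m_d)^2$ and \Eq{main}, we obtain
\beq
|\sin\sigma_K|\leq\left|\frac{\epsilon_K^H}{\epsilon_K}\right|
\frac{\Lambda^2}{\Lambda_K^2},\qquad
\Lambda_K^2=\frac{|Z_{sd}|^2}{(m_s+m_d)^2}\,
\frac{B_4^Kf_K^2m_K^3}{4\sqrt2\,v^2\,\Delta M_K\,|\epsilon_K|}.
\eeq
The charm term of $Z_{sd}$ is too large to be cancelled by the other two. With
$m_c/(m_s+m_d)=11.2$ and $|V_{td}V_{ts}|=3.4\cdot10^{-4}$,
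\beq
|Z_{sd}|\geq m_c|V_{cd}V_{cs}|-m_t|V_{td}V_{ts}|-m_u|V_{ud}V_{us}|
\simeq1.4\,(m_s+m_d).
\eeq
For $B_4^K\simeq0.8$ and $f_K=156$ MeV \cite{flag} this means
$\Lambda_K\gtrsim60$ TeV. Inserting the three bounds into \Eq{tri}, we arrive at
\beq
|\im\delta_d|+|\im\delta_s|+0.022\left|\frac{\epsilon_K^H}{\epsilon_K}\right|
\gtrsim0.7\left(\frac{8.9\TeV}{\Lambda}\right)^2
\geq\left(\frac{1.1\TeV}{M_2}\right)^2 ,
\label{cp}
\eeq
where the last step uses \Eq{unit}.

Reference \cite{bbr} showed that the new CP violation in the $B$ system can be
large. Equation (\ref{cp}) shows that it cannot be tuned away. As an illustration,
allow Higgs exchange to supply up to 30\% of $\epsilon_K$. For $\Lambda=25$ TeV the
sum $|\im\delta_d|+|\im\delta_s|$ must then exceed $0.08$. By \Eq{eps}, the moduli of
the corresponding contributions to $2\,\re\overline\epsilon$ add up to at least
$2\cdot10^{-4}$. For a right-handed gauge boson of 6 TeV, the Higgs induced shifts
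of the two mixing phases add up to at least about $1.5^\circ$ in modulus, whatever
the scalar potential.

\section{Conclusions}

We have considered left-right symmetric models with an arbitrary number of
bidoublets whose Yukawa matrices are symmetric, as they are when P and CP are
broken spontaneously. In all of them the tree level Higgs amplitude for meson
mixing has the phase that it has with one bidoublet. Its modulus is at least the
one-bidoublet value, with $\kappa M_H$ replaced by the root mean square mass
$\Lambda$ of the $SU(2)_R$ partner of the standard Higgs doublet. The inequality is
attained in the minimal model, and it can fail if only parity is imposed.

The $B^0_s$ system requires $\Lambda\gtrsim25$ TeV, barring cancellations against
loop contributions. The flavour changing Higgs bound is thus a property of the
whole class of models. Since gauge invariant mass terms do not contribute to
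$\Lambda$, the bound is also one on the right-handed scale. It gives
$M_2\gtrsim3.7$ TeV from perturbative unitarity, and $M_2\gtrsim25$ TeV in
supersymmetric models with triplet breaking, independently of $\tan\beta$.

Finally, the CKM phase prevents the Higgs amplitudes of $K^0$, $B^0_d$ and $B^0_s$
from conserving CP simultaneously. If a right-handed gauge boson of a few TeV is
found, the mixing phases of the $B$ mesons will test all these models at once.

\end{document}
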